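# The centre theorem for strongly verbally closed groups has a converse

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H$ be a finite group or a finitely generated acylindrically hyperbolic group. A bounded number of equations $w(x,y,\dots)=h$ suffices to test the algebraic closedness of $H$ in every overgroup if and only if, for each abelian normal subgroup, the centre of its centraliser has a complement there that is normal in $H$. For finite metabelian groups, we determine when one equation suffices. We also answer Mazhuga's question on direct products.

## 1. Introduction

An *equation over* a group $H$ has the form $w=1$, where $w\in H*F(x,y,\dots)$. It is *split* if it can be written as $w(x,y,\dots)=h$, where $h\in H$ and $w$ has no coefficients. A subgroup $H$ of $G$ is *verbally closed* [MR14] if each split equation over $H$ solvable in $G$ is solvable in $H$. It is *algebraically closed* if the same is true of all finite systems of equations over $H$. For finite $H$, the latter means that $H$ is a retract of $G$ (see [KMO23]).

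A group is *strongly verbally closed* [Mazh18] if its verbal closedness in an overgroup always implies its algebraic closedness. The known examples include

- abelian groups [Mazh18] and free groups [KM18];
- acylindrically hyperbolic groups without nontrivial finite normal subgroups [Bog19], [Bog22];
- finite groups with nonabelian monolith and dihedral groups of order not divisible by eight [KMO23];
- finite symmetric groups [KK24].

In the other direction, the principal result is due to Klyachko, Miroshnichenko, and Olshanskii.

**Centre theorem** [KMO23]. *A finite strongly verbally closed group $H$ has the following property:*

> $(*)$ *for each abelian normal subgroup $A$, we have $C_H(A)=Z(C_H(A))\times D$ for some subgroup $D$ normal in $H$.*

This theorem was extended to finite normal subgroups of arbitrary groups in [D24]. Its case $A=1$ was partly extended to finitely generated groups in [DK24].

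Is $(*)$ the only obstruction? Taken literally, it is not: the generalised dihedral group of order 18 has property $(*)$ but is not strongly verbally closed (Section 5). However, such failures disappear when a few more equations are allowed, and failures of $(*)$ never do.

Following [RT20], call a subgroup *$m$-verbally closed* if every system of $m$ split equations over it that is solvable in the whole group is solvable in the subgroup. Let $v(H)$ be the least $m\in\mathbb N$ such that $H$ is algebraically closed in every group in which it is $m$-verbally closed, and put $v(H)=\infty$ if there is no such $m$. Strong verbal closedness means that $v(H)=1$.

**Main theorem** (a short form). *Let $H$ be finite, or finitely generated and acylindrically hyperbolic. Then $v(H)<\infty$ if and only if $H$ has property $(*)$.*

The full form (Section 2) also describes the structure of these groups. For finite groups, it determines $v(H)$ to within the number of generators of $H$, and it determines exactly the analogous invariant for equations with coefficients. The infinite case covers all non-elementary hyperbolic groups, with arbitrary finite normal subgroups.

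For metabelian groups, we can say exactly when one equation is enough. A *test element* is an element fixed by no endomorphisms other than automorphisms. In a finite group, this means that the element lies in no proper retract, since some power of any endomorphism is idempotent (cf. [Tur96]).

**Metabelian-group theorem.** *A finite metabelian group is strongly verbally closed if and only if it is a direct product of an abelian group and several (possibly zero) centreless groups, each of which has abelian Sylow subgroups and a test element in its socle.*

The test-element condition is combinatorial in nature. Recall that a finite graph is a *core* if all its endomorphisms are automorphisms.

**Corollary.** *To each finite connected graph $\Gamma$ there corresponds an explicit metabelian group of exponent dividing 30 that has property $(*)$ and is strongly verbally closed if and only if $\Gamma$ is a core. Recognising strong verbal closedness of a permutation group given by generators is coNP-hard.*

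We do not obtain a criterion for $v(H)=1$ valid for all finite groups, and the following remains open.

**Question.** *Is strong verbal closedness of a finite group algorithmically decidable?*

Mazhuga asked whether the class of strongly verbally closed groups is closed under direct products. The question is recorded as open in [DK24], which refers to [Mazh18d] for partial results; we have not seen that thesis.

**Direct-product theorem.** *The direct product of two finitely generated strongly verbally closed groups is strongly verbally closed. Without finite generation, this is false.*

The necessity of $(*)$ is proved using the fibered product from [KMO23] and a variant of the function lemma of [DK24]. The main new step is the converse, which rests on the compression lemma below. Its proof combines two classical tools: iterated commutators, as used for varieties of groups [Neu67], and character duality, as used for pure submodules [War69].

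**The notation.** We put $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$. Iterated commutators are left-normed. The minimal number of generators of $H$ is $d(H)$, and $\operatorname{Fit}(H)$ is the largest nilpotent normal subgroup. Abelian normal subgroups are regarded as modules and often written additively. The dual of a finite module $U$ is $U^*=\operatorname{Hom}(U,\mathbb Q/\mathbb Z)$.

## 2. Main theorem

Call a subgroup *$m$-closed* if every system of $m$ equations over it (not necessarily split) that is solvable in the whole group is solvable in the subgroup. Define $c(H)$ in the same way as $v(H)$, using $m$-closed subgroups. Then
$$c(H)\le v(H)\le c(H)+d(H). \tag{1}$$
For the second inequality, express the coefficients in terms of new unknowns $y_i$ and add the equations $y_i=a_i$, where the $a_i$ generate $H$.

A nontrivial finite group $B$ is called *basic* if all its minimal normal subgroups have the same centraliser $U$, and $U$ is abelian. In this case $U=\operatorname{Fit}(B)$, and there are two possibilities:

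- $U=1$, and $B$ has a unique minimal normal subgroup, which is nonabelian;
- $U\ne1$, and each minimal normal subgroup lies in $U$ and is a faithful $B/U$-module.

If $\operatorname{Fit}(H)$ is finite and abelian, let $\mu(H)$ be the least $m\in\mathbb N$ such that $U^*$ is $m$-generated for every indecomposable direct summand $U$ of the $H$-module $\operatorname{Fit}(H)$.

**Main theorem.** *Let $H$ be finite, or finitely generated and acylindrically hyperbolic, and let $K$ be its largest finite normal subgroup. The following conditions are equivalent:*

1. *$v(H)<\infty$;*
2. *$H$ has property $(*)$;*
3. *$H$ is a subdirect product of $H/K$ and finitely many basic groups $B_1,\dots,B_k$, and this subdirect product contains $\operatorname{Fit}(B_1)\times\dots\times\operatorname{Fit}(B_k)$.*

*Under these conditions, $\operatorname{Fit}(H)$ is finite and abelian, and $c(H)\le\mu(H)+1$. If $H$ is finite, then $c(H)=\mu(H)$, so that $\mu(H)\le v(H)\le\mu(H)+d(H)$.*

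The theorem follows from (1) and four lemmata, in which $H$ and $K$ are as above.

**Splitting lemma.** *If $c(H)<\infty$, then $H$ has property $(*)$.*

**Structure lemma.** *If $H$ has property $(*)$, then $\operatorname{Fit}(H)$ is abelian and Condition 3 holds. Moreover, each nontrivial $\operatorname{Fit}(B_j)$ can be taken isomorphic, as an $H$-module, to an indecomposable direct summand of $\operatorname{Fit}(H)$.*

A *consequence* of a system $\{w_i=1\}$ is an equation $r=1$, where $r$ lies in the normal closure of the $w_i$ in $H*F(x,y,\dots)$.

**Compression lemma.** *Suppose that Condition 3 holds and all modules $\operatorname{Fit}(B_j)^*$ are $m$-generated, where $m\ge1$. Then every finite system unsolvable in $H$ has $m+1$ consequences that have no common solution in $H$. If $H$ is finite, $m$ consequences suffice.*

A solution of a system in an overgroup also solves its consequences. So this lemma gives $c(H)\le m+1$ and $c(H)\le m$, respectively.

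**Module lemma.** *If $H$ is finite and $\operatorname{Fit}(H)$ is abelian, then $c(H)\ge\mu(H)$.*

We need the following facts about an acylindrically hyperbolic group $H$.

- It has a largest finite normal subgroup $K$ [DGO17], and $H/K$ is acylindrically hyperbolic [Hul16].
- Its infinite normal subgroups are acylindrically hyperbolic, its amenable normal subgroups are finite, and it is not a direct product of two infinite groups [Osi16]. Hence two infinite normal subgroups cannot commute: otherwise their product, modulo its largest finite normal subgroup, would be such a direct product.
- Every finite system over $H/K$ has the same solutions in $H/K$ as a single equation ([Bog19], Theorem A).

In particular, in both cases of the main theorem, all nilpotent normal subgroups of $H$ lie in $K$.

## 3. Proofs of the four lemmata

We begin with a version of the function lemma of [DK24]. It allows several functions and any modulus. Results of this kind on zeros of Boolean polynomials are well known (see, e.g., [TB98]).

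**Function lemma.** *For any $n,k,q\in\mathbb N$, there are a finite nonempty set $S$ and a group $\Phi$ of functions $S\to\mathbb Z_n$ such that*

1. *any $q$ functions from $\Phi$ have a common zero;*
2. *for each $J\subseteq S$ with $|J|\le k$, some $f\in\Phi$ equals $1$ on $J$.*

**Proof.** Let $S$ consist of the nonempty subsets of a large finite set. For $I\in S$ with $|I|\le k$, put $f_I(s)=1$ if $I\subseteq s$, and $f_I(s)=0$ otherwise. Let $\Phi$ be generated by these functions.

Given $J$, choose a set $T$ of at most $k$ points that meets every member of $J$. The function $\sum_{\varnothing\ne I\subseteq T}(-1)^{|I|+1}f_I$ equals 1 on $J$.

Given $q$ functions, write them as linear combinations of the $f_I$ and colour each $I$ by the $q$-tuple of its coefficients. By Ramsey's theorem, there is a set $s$ of cardinality $n\cdot k!$ such that the colour of $I\subseteq s$ depends only on $|I|$. Our functions vanish at $s$, because $n$ divides $\binom{n\cdot k!}{j}$ for $1\le j\le k$. ∎

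### Proof of the splitting lemma

Let $c(H)=m$, let $A$ be an abelian normal subgroup, and put $L=C_H(A)$ and $Z=Z(L)$. The groups $A\subseteq Z$ are finite, $C_H(Z)=L$, and $L$ has finite index, so $L$ is finitely generated. We may assume that $Z\ne1$.

Apply the function lemma with $n=|Z|$, $q=m|Z|$, and $k$ greater by one than the number of subgroups of $K$. Embed $H$ in $H^S$ diagonally and put
$$Q=H\cdot L^S,\qquad R=\bigl\langle z^f \bigm| z\in Z,\ f\in\Phi\bigr\rangle,\qquad\text{where } z^f=\bigl(z^{f(s)}\bigr)_{s\in S}.$$
The subgroup $R$ is normal in $Q$. Each of its elements has the form $\prod_{z\in Z}z^{f_z}$, so any $m$ elements of $R$ have a common trivial coordinate.

Therefore $H$ embeds in $G=Q/R$ and is $m$-closed there. Indeed, lift a solution of $m$ equations to $Q$ and take a coordinate in which all $m$ left-hand sides are trivial. Since $c(H)=m$, the subgroup $H$ is algebraically closed in $G$.

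Fix a finite generating set of $H$ and an epimorphism $u\mapsto\bar u$ from a free group $X$ of finite rank onto $L$. Let $\rho_s\colon X\to G$ send $u$ to the image of the tuple with $\bar u$ in position $s$ and 1 elsewhere. These homomorphisms have the following properties:

- (a) $\rho_s(X)$ commutes with $Z$, and with $\rho_t(X)$ for $t\ne s$;
- (b) $\prod_s\rho_s(u)=\bar u$ for all $u\in X$;
- (c) $\rho_s(u)^a=\rho_s(u_a)$ for each basis element $u$ and each generator $a$ of $H$, where $u_a$ is a fixed preimage of $\bar u^a$;
- (d) $\rho_s$ kills a fixed finite subset of $\ker(X\to L)$ that generates this kernel modulo $[X,X]$;
- (e) $\prod_s\rho_s(u_z)^{f(s)}=1$ for $z\in Z$ and $f\in\Phi$, where $u_z$ is a fixed preimage of $z$, and $f(s)$ is represented by an integer from $\{0,\dots,n-1\}$.

These properties amount to a finite system over $H$ whose unknowns are the images of the basis elements. Hence there exist homomorphisms $\rho_s\colon X\to H$ satisfying (a)–(e). From now on, $\rho_s$ denotes these.

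By (a) and (b), the subgroups $Y_s=\rho_s(X)$ lie in $L$, commute pairwise, and generate $L$. In particular, they are normal in $L$. Put $J=\{s\mid Y_s\not\subseteq Z\}$. Then:

- the subgroups $Y_s$ with $s\in J$ are distinct, because $Y_s=Y_t$ with $s\ne t$ would make $Y_s$ central in $L$;
- at most one of them is infinite;
- the finite ones lie in the largest finite normal subgroup of $L$, and hence in $K$.

So $|J|\le k$, and some $f\in\Phi$ equals 1 on $J$. For $s\notin J$, properties (d) and (c) show that $\rho_s$ induces an $H$-equivariant homomorphism $L\to Z$. Thus
$$\tau(x)=\prod_{s\notin J}\rho_s(x)^{1-f(s)}$$
is an $H$-equivariant homomorphism $L\to Z$. By (b) and (e), for $z\in Z$ we have
$$\tau(z)=\prod_{s\in S}\rho_s(u_z)^{1-f(s)}=z.$$
Therefore $D=\ker\tau$ is the required complement. ∎

### Proof of the structure lemma

Put $F=\operatorname{Fit}(H)$ and apply $(*)$ to $A=Z(F)$. The centre of $C_H(A)$ lies in $F$ and centralises $F$, so it equals $Z(F)$. Hence $F=Z(F)\times(F\cap D)$. A nontrivial normal subgroup of a nilpotent group meets the centre nontrivially, so $F$ is abelian.

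Let $X\ne1$ be a direct summand of the module $F$. Among the centralisers of minimal normal subgroups of $H$ contained in $X$, choose a maximal one, $L$. Then $F\subseteq L$ and $Z(L)=C_F(L)$, so $C_X(L)$ is a nontrivial direct summand of $Z(L)$. Let $U$ be an indecomposable direct summand of $C_X(L)$. By $(*)$,
$$L=U\times D\quad\text{with } D\lhd H,\qquad\text{and hence}\qquad X=U\times(X\cap D).$$

By the maximality of $L$, every minimal normal subgroup of $H$ contained in $U$ has centraliser $L$. The finite group $H/D$ has no minimal normal subgroups outside $L/D\cong U$, since such a subgroup would centralise $L/D$. So $H/D$ is basic, with Fitting subgroup $L/D$.

Start with $X=F$ and repeat this step with $X\cap D$ in place of $X$. We obtain $F=U_1\times\dots\times U_l$ and basic groups $B_i=H/D_i$ such that $U_j\subseteq D_i$ for $j>i$. The homomorphism $F\to\prod_i\operatorname{Fit}(B_i)$ is triangular, and therefore bijective.

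Add to the list the basic groups $H/C_H(M)$, where $M$ runs over the nonabelian minimal normal subgroups of $H$ contained in $K$. These groups have trivial Fitting subgroups, and $F$ maps trivially to them and to $H/K$.

The kernel of $H\to H/K\times\prod B_j$ is finite and contains no minimal normal subgroup of $H$, so it is trivial. The image of $F$ is $\prod\operatorname{Fit}(B_j)$. ∎

### Proof of the compression lemma

Let $P=H*F(x_1,\dots,x_t)$, and let $R$ be the normal closure in $P$ of the left-hand sides $w_1,w_2,\dots$ of the system. Substitutions of elements of $H$ for the unknowns correspond to retractions $\rho\colon P\to H$. By assumption, no retraction kills $R$. Let $\pi_0\colon H\to H/K$ and $\pi_j\colon H\to B_j$ be the projections, and put $U_j=\operatorname{Fit}(B_j)$.

**Step 1. The factor $H/K$.** Suppose that $H$ is infinite. Choose an equation $e(x,y)=1$ over $H/K$ whose only solution is $(1,1)$. Since $e(1,1)=1$, the word $e$ is a product of conjugates of $x^{\pm1}$ and $y^{\pm1}$. Lift it to a word of the same form over $H$. Then $r_0=e(w_1,e(w_2,\dots))$ lies in $R$, and
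$$\rho(r_0)=1\quad\text{implies}\quad\pi_0\rho(R)=1.$$
For finite $H$, the equality $\pi_0\rho(R)=1$ is automatic and $r_0$ is not needed. It remains to find a tuple $r\in R^m$ that is not killed by any retraction $\rho$ with $\pi_0\rho(R)=1$.

**Step 2. Localisation.** For $N\lhd P$, let $\Theta(j,N)$ be the set of homomorphisms $\theta\colon P\to B_j$ that extend $\pi_j$ and satisfy $\theta^{-1}(U_j)=N$. If this set is nonempty, then $P=HN$ and $N\cap H=\pi_j^{-1}(U_j)$, and all its members agree modulo $U_j$.

Call $N$ *bad* if, for some $j$, the set $\Theta(j,N)$ is nonempty but none of its members kills $R$. There are finitely many bad subgroups. For each of them, fix one such index $j=j(N)$ and put $\Theta(N)=\Theta(j(N),N)$. We claim that

> *if $\pi_0\rho(R)=1$, then $\pi_{j(N)}\rho\in\Theta(N)$ for some bad $N$.*

Indeed, put $N^{(j)}=(\pi_j\rho)^{-1}(U_j)$. Suppose that each $\Theta(j,N^{(j)})$ contains a homomorphism $\theta_j$ killing $R$. For every $p\in P$,
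$$\bigl(\pi_0\rho(p),\theta_1(p),\dots,\theta_k(p)\bigr)\in\rho(p)\cdot(U_1\times\dots\times U_k)\subseteq H.$$
This gives a retraction killing $R$, which is impossible. So some $N=N^{(j')}$ is bad. For $j=j(N)$, we have $\pi_j^{-1}(U_j)=N\cap H=\pi_{j'}^{-1}(U_{j'})$. Hence $N^{(j)}=N$, which proves the claim.

Thus it suffices to find $r\in R^m$ that is not killed by any member of any $\Theta(N)$.

**Step 3. Induction.** List the bad subgroups $N_1,N_2,\dots$ in order of nondecreasing index. Suppose that $r\in R^m$ is not killed by the members of $\Theta(N_1),\dots,\Theta(N_{i-1})$; for $i=1$, take the trivial tuple. Put
$$N=N_i,\qquad\Theta=\Theta(N),\qquad B=B_{j(N)},\qquad U=U_{j(N)}.$$
By the choice of order, none of $N_1,\dots,N_{i-1}$ is contained in $N$. For $X\lhd P$, put
$$X^\flat=[X,N_1,N_1,N_2,N_2,\dots,N_{i-1},N_{i-1}]\subseteq X.$$
For $l<i$, we have $X^\flat\subseteq[N_l,N_l]$, and the members of $\Theta(N_l)$ map $N_l$ to an abelian group. So they kill $X^\flat$. We may therefore multiply the components of $r$ by elements of $R^\flat$ without spoiling the earlier steps.

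**Step 4. The case $U=1$.** Here $\Theta$ consists of one epimorphism $\theta$, with kernel $N$. The normal subgroups $\theta(R),\theta(N_1),\dots,\theta(N_{i-1})$ are nontrivial, so they contain the unique minimal normal subgroup of $B$. That subgroup is perfect, and hence $\theta(R^\flat)\ne1$. If $\theta$ kills $r$, multiply the first component of $r$ by an element of $R^\flat$ not killed by $\theta$.

**Step 5. The case $U\ne1$.** If some component of $r$ lies outside $N$, no correction is needed. So assume that $r\in(R\cap N)^m$.

Let $V\subseteq U^\Theta$ be the image of $R\cap N$ under the product of all $\theta\in\Theta$. It is a right module over the finite ring $\Lambda=\mathbb Z_{|U|}[B/U]$, and each $\theta\in\Theta$ induces a module homomorphism $\theta\colon V\to U$. We need three observations.

- *These homomorphisms are nonzero.* Indeed, $\theta(V)=\theta(R)\cap U$, and every nontrivial normal subgroup of $B$ meets $U$ nontrivially.

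- *They form a coset of a subgroup of $\operatorname{Hom}_\Lambda(V,U)$.* Indeed, $\Theta$ is obtained from any one of its members by multiplying it by all 1-cocycles $P\to U$ trivial on $H$, and these cocycles form a group.

- *There is an idempotent $\varepsilon\in\Lambda$ that acts identically on the socle of $U$ and is such that $V\varepsilon$ lies in the image of $(R\cap N)^\flat$.*

To prove the third observation, let $I_l$ be the ideal of $\Lambda$ generated by the elements $y-1$, where $y$ lies in the image of $N_l$ in $P/N=B/U$. The image of $(R\cap N)^\flat$ is $VI$, where $I=I_1^2\cdots I_{i-1}^2$ (and $I=\Lambda$ if $i=1$). Each simple submodule $M\subseteq U$ is faithful for $B/U$, and the images of the $N_l$ are nontrivial. Hence $MI_l=M$, and so $MI=M$.

The ring $\Lambda$ acts on the socle of $U$ through a semisimple quotient. The image of $I$ in this quotient annihilates no simple module, so it is the whole quotient. Thus some element of $I$ acts identically on the socle, and a suitable power of it is the required idempotent.

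Now let $\chi_1,\dots,\chi_m$ generate $U^*$. Characters generate $U^*$ exactly when their common kernel contains no nonzero submodule. This condition depends only on their restrictions to the socle. So, replacing $\chi_a(u)$ by $\chi_a(u\varepsilon)$, we may assume that $\chi_a(u\varepsilon)=\chi_a(u)$ for all $u\in U$.

For $\theta\in\Theta$, define a character of $V^m$ by
$$\hat\theta(y_1,\dots,y_m)=\sum_a\chi_a(\theta(y_a)).$$
It is nonzero, since $\theta(V)$ is a nonzero submodule. The characters $\hat\theta$ therefore form a coset of a subgroup $\Omega\subseteq(V^m)^*$, and this coset is different from $\Omega$. By duality for finite abelian groups, there is $y\in V^m$ that is annihilated by $\Omega$ but not by this coset. Thus $\hat\theta(y)\ne0$ for all $\theta\in\Theta$.

Let $\bar r$ be the image of $r$ in $V^m$. Multiply $r$ by a tuple of elements of $(R\cap N)^\flat$ whose image is $(y-\bar r)\varepsilon$. For every $\theta\in\Theta$,
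$$\hat\theta\bigl(\bar r+(y-\bar r)\varepsilon\bigr)=\hat\theta(y)\ne0.$$
So no member of $\Theta$ kills the new tuple. This completes the induction. ∎

### Proof of the module lemma

Let $F=\operatorname{Fit}(H)$ and $m=c(H)<\infty$. Put $W=\bigoplus F/X$, where $X$ runs over the submodules for which $(F/X)^*$ is $m$-generated. Each character of $F$ generates a cyclic submodule of $F^*$, so the diagonal map $F\to W$ is injective. Identifying the two copies of $F$ in $H\ltimes W$, we get a finite group $G=HW$ with $W\lhd G$ and $H\cap W=F$.

We claim that $H$ is $m$-closed in $G$. Suppose that $m$ equations have a solution $(h_jy_j)$, where $h_j\in H$ and $y_j\in W$. With the $h_j$ fixed, the equations become linear:
$$\sum_j y_j\lambda_{aj}=b_a\qquad(a=1,\dots,m),$$
where $\lambda_{aj}\in\mathbb Z[H]$ and $b_a\in H\cap W=F$.

Suppose that this linear system has no solution in $F$. Then there are $\chi_1,\dots,\chi_m\in F^*$ such that $\sum_a\chi_a\bigl(\sum_jy_j\lambda_{aj}\bigr)=0$ for all $y_j\in F$, but $\sum_a\chi_a(b_a)\ne0$. Let $X$ be the largest submodule in their common kernel. The $\chi_a$ generate $(F/X)^*$, and the system is unsolvable in $F/X$. So it is unsolvable in $W$, a contradiction. This proves the claim.

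Hence there is a retraction $G\to H$. It maps $W$ onto an abelian normal subgroup, that is, into $F$. So $F$ is a direct summand of the module $W$. By the Krull–Schmidt theorem, each indecomposable summand $U$ of $F$ is isomorphic to a summand of some $F/X$. Then $U^*$ is $m$-generated. This proves the lemma and the main theorem. ∎

## 4. Proof of the direct-product theorem

We prove the positive part under a weaker assumption: each of the strongly verbally closed groups $H_1$ and $H_2$ contains a finite subset whose centraliser is the centre.

Let $H=H_1\times H_2$ be verbally closed in $G$. Replacing coefficients by new unknowns, we need only consider split systems
$$w_i(\mathbf x)=a_ib_i\qquad(a_i\in H_1,\ b_i\in H_2)$$
solvable in $G$. By symmetry, it suffices to solve the system $\{w_i(\mathbf x)=a_i\}$ in $H_1$.

The group $H/[H,H]$ is a verbally closed subgroup of $G/[G,G]$ [RKh13]. Being abelian, it is algebraically closed there [Mazh18]. So our system is solvable modulo $[H,H]$. Projecting to $H_2$, we obtain
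$$b_i=w_i(\boldsymbol\eta)\,u_i(\boldsymbol\zeta),$$
where $\boldsymbol\eta$ and $\boldsymbol\zeta$ are tuples from $H_2$ and the words $u_i$ are products of commutators.

Let $T\subseteq H_1$ be a finite set with centraliser $Z(H_1)$. The following system over $H_1$ is solvable in $G$:
$$w_i(\mathbf x)=a_i\,w_i(\mathbf y)\,u_i(\mathbf z),\qquad[y_j,t]=[z_l,t]=1\quad(t\in T).$$
The subgroup $H_1$ is a retract of $H$, so it is verbally closed in $G$, and hence algebraically closed in $G$. Take a solution in $H_1$. Its components $y_j$ and $z_l$ are central, so $u_i(\mathbf z)=1$ and
$$w_i(x_1y_1^{-1},x_2y_2^{-1},\dots)=w_i(\mathbf x)\,w_i(\mathbf y)^{-1}=a_i,$$
as required.

For the negative part, let $E$ be a nontrivial group that is algebraically closed in all its overgroups [Sco51]. It is strongly verbally closed for trivial reasons.

Every split equation $w=h$ over $E$ with $w\ne1$ is solvable in an overgroup. Indeed, amalgamate $\langle h\rangle$ with $\langle w\rangle$ in the free group if $h$ has infinite order. If $h$ has order $n$, use the one-relator group with relator $w^n$, in which $w$ has order $n$ ([LS77], IV.5.2). So all such equations are solvable in $E$, and hence all such equations over $E\times E$ are solvable in $E\times E$.

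Thus $E\times E$ is verbally closed in every overgroup. However, for $1\ne a\in E$, the equation $(a,1)^x=(1,a)$ is solvable in $E\wr\mathbb Z_2$ and not in $E\times E$. ∎

## 5. One equation

**Quotient lemma.** *Let $H\ne1$ be a finite, centreless, directly indecomposable group with $v(H)\le m$. Then some system of $m$ split equations is unsolvable in $H$ but solvable in every proper quotient of $H$. No proper retract of $H$ contains all the right-hand sides of such a system.*

**Proof.** If $H$ has only one minimal normal subgroup, take the equation $xx^{-1}=h$, where $h\ne1$ lies in this subgroup.

Otherwise $H$ embeds in $G=\prod H/M$, where $M$ runs over the minimal normal subgroups. A retraction $G\to H$ would represent $H$ as a product of pairwise commuting proper subgroups. This product would be direct, since $Z(H)=1$. So $H$ is not a retract of $G$, and hence it is not $m$-verbally closed in $G$. This gives the required system.

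Finally, a proper retract is also a proper quotient. If it contained the right-hand sides, it would contain a solution. ∎

Here are two applications. In both, the group is centreless and directly indecomposable, and $c(H)=1$ by the main theorem.

- In $H=\mathbb Z_2\ltimes\mathbb Z_3^n$, where $\mathbb Z_2$ acts by inversion, any $n-1$ elements lie in a proper retract. So $n\le v(H)\le n+2$. Thus the term $d(H)$ in the main theorem cannot be replaced by a constant.

- Let $H\subset S_5^5$ consist of the tuples whose entries all have the same parity. It is indecomposable: since $|H:[H,H]|=2$, one factor of a nontrivial decomposition would lie in $A_5^5$, and then so would its centraliser. There are at most four conjugacy classes of each parity in $S_5$, so every element of $H$ lies in a proper retract of the form $\{x_j=x_i^g\}$. Hence a finite group without nontrivial abelian normal subgroups need not be strongly verbally closed.

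### Proof of the metabelian-group theorem

We use the following known facts.

- A finite soluble group with abelian Sylow subgroups splits over its commutator subgroup [Tau49]. If such a group is metabelian, it has the form $S\ltimes A$, where $A$ is the commutator subgroup and $S$ is abelian. Clearly, $S$ acts on the $p$-component of $A$ through a group of order prime to $p$. If the centre is trivial, $S$ acts faithfully on $A$, and the socle lies in $A$.
- A finite group $H$ is strongly verbally closed if it is a retract of each finite group that satisfies the laws of $H$ and contains $H$ as a verbally closed subgroup [KMO23]. If $H$ has abelian Sylow subgroups, so do these groups (see [KK24]).
- Direct factors of strongly verbally closed groups are strongly verbally closed [DK24].

**Necessity.** We may assume that $H$ is nonabelian and directly indecomposable. Then $Z(H)=1$ by $(*)$.

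By the main theorem, $H$ is a subdirect product of metabelian basic groups $B$. For each of them, $B/\operatorname{Fit}(B)$ is abelian. It has a faithful irreducible representation in every characteristic $p$ dividing $|\operatorname{Fit}(B)|$, so its order is prime to $|\operatorname{Fit}(B)|$. Hence the Sylow subgroups of each $B$, and of $H$, are abelian. Write $H=S\ltimes A$ as above.

The quotient lemma gives an equation $w=h$ that is unsolvable in $H$ but solvable in all proper quotients, and $h$ is a test element. We show that $h$ lies in the socle.

If $h\notin A$, then $N=\{[h,a]\mid a\in A\}$ is a nontrivial normal subgroup. So $w$ takes a value in $hN$. But all elements of $hN$ are conjugate to $h$, and we get a contradiction.

Thus $h\in A$. Let $X$ be the submodule generated by $h$, and let $N$ be its radical. If $N\ne0$, then $w$ takes a value $h'\in h+N$. This value generates $X$, so $h=\lambda h'$ for some $\lambda\in\mathbb Z[S]$. The map $sa\mapsto s\cdot(\lambda a)$ is an endomorphism of $H$, so $h$ is a value of $w$, again a contradiction. Hence $X$ is semisimple, and $h$ lies in the socle.

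**Sufficiency.** Abelian groups are strongly verbally closed. By the direct-product theorem, it remains to consider a centreless group $H=S\ltimes A$ with abelian Sylow subgroups and a test element $h$ in its socle. The order of $h$ is square-free. Moreover,
$$C_S(h)=1. \tag{2}$$
Indeed, for $1\ne s\in S$ we have $A=C_A(s)\times[A,s]$, so $S\ltimes C_A(s)$ is a proper retract and cannot contain $h$.

Let $H$ be verbally closed in a finite group $G$ satisfying the laws of $H$. Then $G=E\ltimes W$, where $W=[G,G]\ni h$. It suffices to find a homomorphism $G\to H$ fixing $h$. Its restriction to $H$ is then an automorphism, and composing with the inverse automorphism gives a retraction.

Let $n$ be the exponent of $H$. Choose an epimorphism onto $E$ from the free abelian group $T$ of exponent $n$ with basis $x_1,\dots,x_q$. Then $W$ is a module over the finite commutative ring $\Lambda=\mathbb Z_n[T]$. This ring is a direct product of local rings $\varepsilon\Lambda$, where $\varepsilon$ runs over the primitive idempotents.

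Let $\mathcal E$ be the set of those $\varepsilon$ for which $\varepsilon h\ne0$ in $W$. For $\varepsilon\in\mathcal E$, let $p=p(\varepsilon)$ be the residue characteristic, and let $k=k(\varepsilon)$ be maximal with $\varepsilon h\in p^k\varepsilon W$. Write $\varepsilon h=p^k\varepsilon y_\varepsilon$. The element $y_\varepsilon\in W$ is a value of a product of commutators $u_\varepsilon$, which we write in its own set of unknowns. Consider the split equation
$$\prod_{\varepsilon\in\mathcal E}u_\varepsilon^{\,p^k\varepsilon(x_1,\dots,x_q)}=h,$$
where group-ring exponents are expanded as products of conjugates of powers. It is solvable in $G$, and hence in $H$.

A solution in $H$ defines a homomorphism $\sigma\colon T\to H/A=S$. This makes $A$ a $\Lambda$-module, and in this module
$$h=\sum_{\varepsilon\in\mathcal E}p^ka_\varepsilon,\qquad\text{where } a_\varepsilon\in\varepsilon A. \tag{3}$$

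*The homomorphism $\sigma$ factors through $E$.* Let $t\in\ker(T\to E)$ and $\varepsilon\in\mathcal E$. The element $\varepsilon(t-1)$ annihilates $\varepsilon W\ne0$, so it is not invertible in $\varepsilon\Lambda$, and hence is nilpotent. Therefore $t$ acts on the $p$-group $\varepsilon A$ as an automorphism of $p$-power order. This order is also prime to $p$, so the action is trivial. By (3), $\sigma(t)$ centralises $h$, and by (2), $\sigma(t)=1$.

*There is a module homomorphism $\tau\colon W\to A$ with $\tau(h)=h$.* Fix $\varepsilon\in\mathcal E$. The Sylow $p$-subgroup of $T$ acts trivially on both $\varepsilon W$ and $\varepsilon A$. So both are modules over one local direct factor $O$ of a ring $\mathbb Z_{p^a}[T_{p'}]$, where $T_{p'}$ is the Hall $p'$-subgroup of $T$. The maximal ideal of $O$ is $pO$, and hence $\varepsilon W$ is a direct sum of modules $O/p^jO$.

The element $\varepsilon h\in\varepsilon W$ has order $p$ and is divisible by $p^k$ but not by $p^{k+1}$. So one of its coordinates is $p^kg$, where $g$ generates a summand $O/p^{k+1}O$. Also $p^{k+1}a_\varepsilon=0$, since $p^ka_\varepsilon$ is a component of $h$ in $A$. Define $\tau$ on $\varepsilon W$ by projecting onto this summand and sending $g$ to $a_\varepsilon$. For $\varepsilon\notin\mathcal E$, let $\tau$ vanish on $\varepsilon W$. By (3), $\tau(h)=h$.

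Together, $\sigma$ and $\tau$ give a homomorphism $E\ltimes W\to S\ltimes A$ fixing $h$. ∎

### Proof of the corollary

We use a coding of graphs by groups that goes back to Cherlin, van den Dries, and Macintyre (see [CDM81]).

Let $S$ be an elementary abelian 2-group whose characters $\chi_x\colon S\to\{\pm1\}$, indexed by the vertices $x$ of $\Gamma$, form a basis of the character group. For an edge $xy$, put $\chi_{xy}=\chi_x\chi_y$. Let $A=\bigoplus A_i$, where $i$ runs over the vertices and edges. Here $A_i=\mathbb Z_3$ for a vertex, $A_i=\mathbb Z_5$ for an edge, and $S$ acts on $A_i$ via $\chi_i$.

The group $H_\Gamma=S\ltimes A$ is centreless, its Sylow subgroups are abelian, and its socle is $A$. It is a subdirect product of dihedral groups of orders 6 and 10 containing the product of their Fitting subgroups. So it has property $(*)$ by the main theorem.

The group is directly indecomposable. Indeed, in a direct decomposition each $A_i$ lies in one factor, and $\chi_i$ is trivial on the other. The relation $\chi_{xy}=\chi_x\chi_y$ forces $A_x$, $A_y$, and $A_{xy}$ into the same factor. Since $\Gamma$ is connected, one factor contains $A$. The other factor then centralises $A$, and so it is trivial.

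Hence $H_\Gamma$ is strongly verbally closed if and only if $A$ contains a test element. An element with a zero coordinate lies in a proper retract. All other elements of $A$ are automorphic images of $h=(1,\dots,1)$.

Let an endomorphism $\varphi$ fix $h$ and induce $\sigma$ on $S=H_\Gamma/A$. For each $i$, some $A_{j(i)}$ has an image with nonzero $i$th coordinate. Then $|A_{j(i)}|=|A_i|$ and $\chi_{j(i)}=\chi_i\circ\sigma$. So $j$ is an endomorphism of $\Gamma$, and $\varphi$ is bijective if $j$ is.

Conversely, an endomorphism $j$ of $\Gamma$ defines an endomorphism fixing $h$ by the formulae $\chi_x\circ\sigma=\chi_{j(x)}$ and $\varphi(a)_i=a_{j(i)}$. It is bijective only if $j$ is. Thus $h$ is a test element if and only if $\Gamma$ is a core.

Recognising cores is coNP-complete [HN92]. We may restrict to connected graphs, because adding a vertex adjacent to all others does not change whether a graph is a core. Finally, $H_\Gamma$ acts faithfully by affine maps on the disjoint union of the $A_i$, and generating permutations can be written down in polynomial time. ∎

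## References

[Bog19] O. Bogopolski, On finite systems of equations in acylindrically hyperbolic groups, arXiv:1903.10906.

[Bog22] O. Bogopolski, Equations in acylindrically hyperbolic groups and verbal closedness, Groups Geom. Dyn., 16:2 (2022), 613–682.

[CDM81] G. Cherlin, L. van den Dries, A. Macintyre, Decidability and undecidability theorems for PAC-fields, Bull. Amer. Math. Soc., 4:1 (1981), 101–104.

[D24] F. D. Denissov, Finite normal subgroups of strongly verbally closed groups, J. Group Theory, 27:5 (2024), 1039–1057.

[DGO17] F. Dahmani, V. Guirardel, D. Osin, Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces, Mem. Amer. Math. Soc., 245:1156 (2017).

[DK24] F. D. Denissov, A. A. Klyachko, The centre of a finitely generated strongly verbally closed group is almost always pure, Quart. J. Math., 75:3 (2024), 1149–1156.

[HN92] P. Hell, J. Nešetřil, The core of a graph, Discrete Math., 109 (1992), 117–126.

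[Hul16] M. Hull, Small cancellation in acylindrically hyperbolic groups, Groups Geom. Dyn., 10:4 (2016), 1077–1119.

[KK24] O. K. Karimova, A. A. Klyachko, Finite symmetric groups are strongly verbally closed, arXiv:2405.01179.

[KM18] A. A. Klyachko, A. M. Mazhuga, Verbally closed virtually free subgroups, Sb. Math., 209:6 (2018), 850–856.

[KMO23] A. A. Klyachko, V. Yu. Miroshnichenko, A. Yu. Olshanskii, Finite and nilpotent strongly verbally closed groups, J. Algebra Appl., 22:9 (2023), 2350188.

[LS77] R. C. Lyndon, P. E. Schupp, Combinatorial group theory, Springer, 1977.

[Mazh18] A. M. Mazhuga, Strongly verbally closed groups, J. Algebra, 493 (2018), 171–184.

[Mazh18d] A. M. Mazhuga, Verbally closed subgroups, Ph.D. thesis, Moscow State University, 2018 (in Russian).

[MR14] A. Myasnikov, V. Roman'kov, Verbally closed subgroups of free groups, J. Group Theory, 17:1 (2014), 29–40.

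[Neu67] H. Neumann, Varieties of groups, Springer, 1967.

[Osi16] D. Osin, Acylindrically hyperbolic groups, Trans. Amer. Math. Soc., 368:2 (2016), 851–888.

[RKh13] V. A. Roman'kov, N. G. Khisamiev, Verbally and existentially closed subgroups of free nilpotent groups, Algebra and Logic, 52:4 (2013), 336–351.

[RT20] V. A. Roman'kov, E. I. Timoshenko, Verbally closed subgroups of free solvable groups, Algebra and Logic, 59:3 (2020), 253–265.

[Sco51] W. R. Scott, Algebraically closed groups, Proc. Amer. Math. Soc., 2 (1951), 118–121.

[Tau49] D. R. Taunt, On $A$-groups, Proc. Cambridge Philos. Soc., 45 (1949), 24–42.

[TB98] G. Tardos, D. A. M. Barrington, A lower bound on the mod 6 degree of the OR function, Comput. Complexity, 7 (1998), 99–108.

[Tur96] E. C. Turner, Test words for automorphisms of free groups, Bull. London Math. Soc., 28 (1996), 255–263.

[War69] R. B. Warfield, Purity and algebraic compactness for modules, Pacific J. Math., 28 (1969), 699–719.
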